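\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title[Categorical Hall algebras via Borel subgroups]{Categorical Hall algebras for quivers with potential via Borel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
P\u{a}durariu showed that matrix factorizations on the stacks of semistable representations of a quiver with potential form a monoidal category under the Hall product. We give a short proof of this theorem, including the unit and the pentagon axiom. When the general linear groups are replaced by their Borel subgroups, the Hall product becomes an underived tensor product, whose associator only moves parentheses. The categorical Hall algebra is a localization of the resulting category and inherits its monoidal structure.
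\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorical Hall algebras.}
Let $(Q,W)$ be a quiver with potential. Kontsevich--Soibelman \cite{KS} defined a Hall product on the vanishing cycle cohomology of its stacks of representations, and they suggested lifting it to categories of singularities. P\u{a}durariu \cite{P} carried this out as follows.

Fix a King stability condition $\theta$, a slope $\mu$, and a torus $T$ which rescales the arrows and preserves $W$. For $d$ in the monoid $\Lambda_\mu$ of dimension vectors of slope $\mu$, let $\X(d)$ be the stack of \emph{semistable} representations of dimension $d$, and let $\X(d)_0$ be the derived zero fiber of $w_d:=\mathrm{Tr}\,W$. The categorical Hall algebra is
\[
\HA_T(Q,W)_\mu:=\bigoplus_{d\in\Lambda_\mu}D_{\mathrm{sg},T}\left(\X(d)_0\right)\cong\bigoplus_{d\in\Lambda_\mu}\MF_T\left(\X(d),w_d\right).
\]
The equivalence is Orlov's \cite{O}. As in \cite[Definition 3.1]{P}, the product is defined on the side of matrix factorizations. The stack $\X(d,e)$ of short exact sequences has maps
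\begin{equation}\label{pq}
\X(d)\times\X(e)\xleftarrow{\ q\ }\X(d,e)\xrightarrow{\ p\ }\X(d+e),
\end{equation}
and one sets $m(F_1,F_2):=p_*q^*(F_1\boxtimes F_2)$. When $W$ has weight $2$ for a further $\C^*$ rescaling the arrows, graded factorizations give a variant $\HA^{\mathrm{gr}}_T(Q,W)_\mu$. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorems 1.1 and 3.3]{P}}]\label{main}
The functor $m$ is the product of a monoidal structure on $\HA_T(Q,W)_\mu$. The same holds for $\HA^{\mathrm{gr}}_T(Q,W)_\mu$.
\end{thm}

\subsection{The Borel Hall algebra.}
The functor $m$ combines an exact operation on modules with induction from a parabolic subgroup, which is not exact. We postpone the induction.

Consider factorizations which are equivariant only for the groups of upper triangular matrices. They form a category $\HB$. Take $\theta=0$ for a moment, so that factorizations are modules over polynomial rings, and write a representation of dimension $d+e$ as a $2\times 2$ block matrix $(x_{ij})$. Define
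\[
F_1\star F_2:=F_1\otimes_\C F_2\otimes_\C\C[x_{12}],
\]
where the entries of $x_{11}$ act on $F_1$, those of $x_{22}$ act on $F_2$, and those of $x_{21}$ act by zero. This is again an object of $\HB$, with no induction needed, and $\star$ is associative for the same reason as $\otimes_\C$.

Induction from the Borel subgroups is a localization functor $\pi_*:\HB\to\HA_T(Q,W)_\mu$, and the K\"unneth formula gives
\begin{equation}\label{key}
m(\pi_*F_1,\pi_*F_2)\cong\pi_*(F_1\star F_2).
\end{equation}
Theorem \ref{main} follows formally. The isomorphism \eqref{key} only has to be natural: there is no compatibility to check for three or four factors. The proof also exhibits the categorical Hall algebra as the Verdier quotient of $\HB$ by a two-sided ideal.

\subsection{Relation to earlier work.}
The proof in \cite{P} compares the two bracketings of a triple product on the stack of three-step filtrations. It uses a $3\times3$ diagram of derived functors, containing two base change squares, and a second $3\times 3$ diagram to keep track of $T$. Cautis \cite[Subsection 2.3]{C} and Jindal--Negu\c{t} \cite{JN} use the same method for related Hall categories. It produces an associativity isomorphism. The pentagon, which is not written out in \cite{P}, needs a further argument. For commuting stacks, Bezrukavnikov--Losev--Ma \cite[Section 5]{BLM} identify its vertices with a fourfold induction. For sheaves on surfaces, Porta--Sala \cite{PS} obtain all coherences from $2$-Segal objects and the $(\infty,2)$-category of correspondences.

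The proof below uses base change once, for two factors, in its classical form for sheaves. Associativity and the pentagon are checked on pure tensors, where no derived functor occurs.

The ingredients are not new. The model is the shuffle product of Feigin--Odesskii \cite{FO}, which is the symmetrization of a visibly associative product. For $W=0$ and $\theta=0$, the functor $\pi_*$ induces Weyl symmetrization in $K$-theory, compare \cite[Proposition 3.4]{P}. Restriction to a Borel subgroup is a standard device, and its full faithfulness is used for another purpose in \cite[Proposition 2.3]{P}. Gorsky--Negu\c{t} \cite{GN} construct objects of a Hall category from stacks of triangular matrices modulo a Borel subgroup. The descent of monoidal structures along localizations is due to Day \cite{D}. We are not aware of an earlier use of $(\HB,\star)$ to construct the monoidal structure.

\subsection{Outline of the paper.}
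Section \ref{background} fixes notation, states the general facts that we use, and proves the case of Day's theorem that we need. Section \ref{hall} contains the proof of Theorem \ref{main}.

\subsection{Notations and conventions.}
We work over $\C$. For a morphism $\alpha$, the symbol $\alpha_*$ means the derived pushforward, and $\R^k\alpha_*$ are the direct images of a sheaf. The stability condition need not be generic, and the argument needs no hypothesis on the critical values of $w_d$.

\section{Background material}\label{background}

\subsection{Quivers with potential.}
Let $I$ and $E$ be the sets of vertices and arrows of $Q$. For $d,e\in\mathbb{N}^I$, put
\[
N(d,e):=\prod_{a\in E}\mathrm{Hom}\left(\C^{e^{s(a)}},\C^{d^{t(a)}}\right),\qquad R(d):=N(d,d),\qquad G(d):=\prod_{i\in I}GL(d^i).
\]
Let $B(d)\subset G(d)$ be the subgroup of upper triangular matrices. Let $R(d,e)\subset R(d+e)$ and $G(d,e)\subset G(d+e)$ consist of the block upper triangular matrices with diagonal blocks of sizes $d$ and $e$. The trace of such a matrix sees only the diagonal blocks, so
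\begin{equation}\label{trace}
w_{d+e}(x)=w_d(x_{11})+w_e(x_{22})\quad\text{for }x\in R(d,e).
\end{equation}

Put $\sigma(d):=\sum_i(\theta^i-\mu)d^i$, so that $\Lambda_\mu=\sigma^{-1}(0)$. A representation $V$ with $\sigma(V)=0$ is semistable when $\sigma(U)\leq0$ for all subrepresentations $U\subset V$. Suppose that $A\subset V$ also has $\sigma(A)=0$. If $V$ is semistable, then so are $A$ and $V/A$, because $\sigma(U/A)=\sigma(U)$ for $U\supset A$. The converse follows from $\sigma(U)=\sigma(U\cap A)+\sigma(U/(U\cap A))$. Thus, for $d,e\in\Lambda_\mu$,
\begin{equation}\label{blocks}
R(d,e)^{\sst}:=R(d,e)\cap R(d+e)^{\sst}=R(d)^{\sst}\times R(e)^{\sst}\times N(d,e).
\end{equation}

\subsection{Matrix factorizations.}\label{mf}
We treat the graded and ungraded cases together. Fix a diagonalizable group $\Gamma$ which rescales the arrows, a character $\chi$ such that the functions $w_d$ have weight $\chi^2$, and an element $\varepsilon\in\Gamma$ of order two which fixes the arrows and has $\chi(\varepsilon)=-1$. The relevant choices are the following, with $\varepsilon$ equal to $-1$ in the last factor.
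\begin{itemize}
\item In the ungraded case, $\Gamma=T\times\{\pm1\}$ and $\chi$ is the second projection.
\item In the graded case, $\Gamma=T\times\C^*\times\{\pm1\}$ and $\chi$ is the product of the last two projections. If $-1\in\C^*$ fixes the arrows, one may instead read the parity from the weight, by taking $\Gamma=T\times\C^*$ with $\chi$ the second projection.
\end{itemize}
From now on everything is $\Gamma$-equivariant and we drop $\Gamma$ from the notation. Thus $Z/H$ means $[Z/(H\times\Gamma)]$, where $Z$ is a smooth quasi-projective variety and $H$ is a linear algebraic group. On a product, $\Gamma$ acts diagonally.

Let $w$ be a function of weight $\chi^2$ on $\mathcal{Z}=Z/H$. A \emph{factorization} of $w$ is a quasi-coherent sheaf $F$ on $\mathcal{Z}$ with a map $\partial:F\to F(\chi)$ such that $\partial^2=w$. The action of $\varepsilon$ gives a parity $|\cdot|$ on $F$ for which $\partial$ is odd. Splitting $F$ by parity recovers the two-term factorizations of \cite{BFK}, \cite{H}.

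The category $\MF(\mathcal{Z},w)$ is the homotopy category of coherent factorizations modulo the thick subcategory generated by totalizations of short exact sequences. Allowing all factorizations, and closing this subcategory under direct sums, gives a category $\mathrm{D}(\mathcal{Z},w)$.

The exterior product $F_1\boxtimes F_2$ is the exterior product of sheaves with differential $\partial\otimes1+\varepsilon\otimes\partial$. It is a factorization of the sum of the two functions. Since $\Gamma$ acts diagonally, it is the functor written $\mathrm{TS}\,\delta^*$ in \cite{P}.

\subsection{Functoriality.}\label{functo}
Exterior products, flat pullbacks, and pushforwards along closed immersions are exact on sheaves and commute with direct sums. Hence they act on $\MF$ and $\mathrm{D}$ without being derived. We use three further standard facts. For the first two, which underlie the definition of $p_*$, see \cite[Section 2]{H} and also \cite{BFK}, \cite{EP}.

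\begin{enumerate}
\item[(F1)] The category $\mathrm{D}(\mathcal{Z},w)$ contains $\MF(\mathcal{Z},w)$ as a full subcategory. It is equivalent to the homotopy category of \emph{injective} factorizations, meaning those whose underlying sheaf is injective.

\item[(F2)] For $\alpha$ representable and projective, $\alpha_*$ is defined by applying $\R^0\alpha_*$ to injective factorizations. It preserves $\MF$, respects composition, and is right adjoint to $\alpha^*$. If $\R^k\alpha_*F=0$ for $k>0$, then $\alpha_*F\cong\R^0\alpha_*F$, since an injective resolution of $F$ stays exact under $\R^0\alpha_*$.

\item[(F3)] (K\"unneth formula and flat base change, \cite[6.7.8 and 1.4.15]{EGA}.) For $i=1,2$, let $\alpha_i:Y_i\to X_i$ be projective morphisms of varieties and let $A_i$ be quasi-coherent sheaves on $Y_i$. Let $g:X'\to X_1\times X_2$ be flat, and let $\alpha':Y'\to X'$ and $g':Y'\to Y_1\times Y_2$ be the projections from the fiber product of $g$ and $\alpha_1\times\alpha_2$. Then the natural map
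\[
\bigoplus_{a+b=k}g^*\left(\R^a\alpha_{1*}A_1\boxtimes\R^b\alpha_{2*}A_2\right)\to\R^k\alpha'_*\,g'^*(A_1\boxtimes A_2)
\]
is an isomorphism. This can be checked on atlases, so it also holds for representable projective morphisms of the stacks above.
\end{enumerate}

\subsection{Monoidal localization.}
The following is a special case of the monoidal localization of Day \cite{D}. We include the proof.

\begin{prop}\label{day}
Let $(\mathcal{C},\star,\one)$ be a monoidal category and let $\Phi:\mathcal{C}\to\mathcal{D}$ be a functor with a fully faithful left adjoint $\Psi$. Let $m:\mathcal{D}\times\mathcal{D}\to\mathcal{D}$ be a functor with a natural isomorphism
\[
\varphi:m(\Phi A_1,\Phi A_2)\xrightarrow{\sim}\Phi(A_1\star A_2).
\]
Then $\mathcal{D}$ has a monoidal structure with product $m$ and unit $\Phi\one$ for which $(\Phi,\varphi)$ is a monoidal functor.
\end{prop}

\begin{proof}
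Identify $\Phi\Psi$ with the identity by the unit of the adjunction. Then $\Phi$ sends the counit $\Psi\Phi A\to A$ to the identity. We apply $\Phi$ and $\Psi$ to tuples componentwise. Given functors $K,L:\mathcal{D}^n\to\mathcal{D}$ and a natural isomorphism $\gamma:K\Phi\to L\Phi$, define $\overline{\gamma}:K\xrightarrow{\sim} L$ by $\overline{\gamma}_D:=\gamma_{\Psi D}$. Naturality of $\gamma$ with respect to the counit gives $\overline{\gamma}_{\Phi A}=\gamma_A$.

Use $\varphi$ to identify any bracketed $m$-product of objects $\Phi A_i$ with $\Phi$ of the corresponding $\star$-product. Take for $\gamma$ the image under $\Phi$ of the associator, or of a unit constraint, of $\mathcal{C}$. The resulting $\overline{\gamma}$ are an associator and unit constraints for $m$. Since $\overline{\gamma}_{\Phi A}=\gamma_A$, they satisfy the identities which say that $(\Phi,\varphi)$ is monoidal. By these identities and the naturality of $\varphi$ and $\overline{\gamma}$, the pentagon and the triangle for objects $\Phi A_i$ are the images under $\Phi$ of those for the $A_i$, so they commute. This suffices, because every object of $\mathcal{D}$ is isomorphic to some $\Phi A$.
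\end{proof}

\section{The Hall algebra}\label{hall}

\subsection{Definition of the two products.}
For $d,e\in\Lambda_\mu$, consider the stacks
\begin{align*}
\X(d)&:=R(d)^{\sst}/G(d), & \X(d,e)&:=R(d,e)^{\sst}/G(d,e),\\
\Y(d)&:=R(d)^{\sst}/B(d), & \Y(d,e)&:=R(d,e)^{\sst}/B(d+e).
\end{align*}
The correspondence \eqref{pq} is the bottom row of the commutative diagram
\begin{equation}\label{diagram}
\begin{tikzcd}
\Y(d)\times\Y(e)\arrow[d,"\pi\times\pi"'] & \Y(d,e)\arrow[l,"r"']\arrow[r,"j"]\arrow[d,"\rho"] & \Y(d+e)\arrow[d,"\pi"]\\
\X(d)\times\X(e) & \X(d,e)\arrow[l,"q"']\arrow[r,"p"] & \X(d+e).
\end{tikzcd}
\end{equation}
The maps $q$ and $r$ take diagonal blocks and are flat. The other maps are induced by inclusions, and they are representable and projective. The map $j$ does not change the group, so it is a closed immersion.

\begin{defn}
Put
\[
\HA:=\bigoplus_{d\in\Lambda_\mu}\MF(\X(d),w_d),\qquad \HB:=\bigoplus_{d\in\Lambda_\mu}\MF(\Y(d),w_d).
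\]
By \eqref{trace}, the formulas
\[
m(F_1,F_2):=p_*q^*(F_1\boxtimes F_2),\qquad F_1\star F_2:=j_*r^*(F_1\boxtimes F_2)
\]
define products on $\HA$ and on $\HB$, respectively. Let $\one$ be the structure sheaf of $\X(0)=\Y(0)$, with $\partial=0$.
\end{defn}

Depending on the choice of $\Gamma$ in Subsection \ref{mf}, the category $\HA$ is $\HA_T(Q,W)_\mu$ or $\HA^{\mathrm{gr}}_T(Q,W)_\mu$.

\subsection{The Borel Hall algebra.}

\begin{prop}\label{borel}
The category $\HB$ is monoidal with product $\star$ and unit $\one$.
\end{prop}

\begin{proof}
None of $\boxtimes$, $r^*$, $j_*$ needs to be derived. It is therefore enough to construct the monoidal structure on factorizations themselves, and it then passes to the quotient $\HB$.

Let $F_1,F_2,F_3$ be coherent factorizations on $\Y(d),\Y(e),\Y(f)$, viewed as equivariant sheaves on the semistable loci. These loci are quasi-affine, so each $F_i$ is generated by its global sections $u_i$. Write $u_1\star u_2$ for the section $r^*(u_1\otimes u_2)$ of $F_1\star F_2$. These sections generate $F_1\star F_2$ as $u_1$ and $u_2$ run over generating sets. The group $\Gamma$ acts on them diagonally, and
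\begin{equation}\label{rules}
\begin{aligned}
\partial(u_1\star u_2)&=\partial u_1\star u_2+(-1)^{|u_1|}u_1\star\partial u_2,\\
b\cdot(u_1\star u_2)&=(b_{11}\cdot u_1)\star(b_{22}\cdot u_2)\quad\text{for }b\in B(d+e).
\end{aligned}
\end{equation}

By \eqref{blocks}, the sheaf underlying $F_1\star F_2$ is $F_1\boxtimes F_2\boxtimes\OO_{N(d,e)}$, pushed forward from the closed subvariety $R(d,e)^{\sst}$. We have
\[
N(d+e,f)=N(d,f)\times N(e,f),\qquad N(d,e+f)=N(d,e)\times N(d,f).
\]
So $(F_1\star F_2)\star F_3$ and $F_1\star(F_2\star F_3)$ both have the underlying sheaf
\[
F_1\boxtimes F_2\boxtimes F_3\boxtimes\OO_{N(d,e)\times N(d,f)\times N(e,f)},
\]
pushed forward from the subvariety of block upper triangular matrices in $R(d+e+f)^{\sst}$. We take this identification as the associator. On generators it is
\[
(u_1\star u_2)\star u_3\mapsto u_1\star(u_2\star u_3).
\]
The unit constraints are the isomorphisms $1\star u\mapsto u$ and $u\star1\mapsto u$.

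All remaining claims can be checked on generators. The three maps are natural, and by \eqref{rules} they are equivariant and commute with $\partial$. Both sides of the pentagon send $((u_1\star u_2)\star u_3)\star u_4$ to $u_1\star(u_2\star(u_3\star u_4))$. Both sides of the triangle send $(u_1\star1)\star u_2$ to $u_1\star u_2$.
\end{proof}

\subsection{Comparison of the two products.}

\begin{prop}\label{compare}
(a) The left adjoint $\pi^*$ of $\pi_*:\HB\to\HA$ is fully faithful.

(b) For $F_1,F_2$ in $\HB$, there is a natural isomorphism $m(\pi_*F_1,\pi_*F_2)\cong\pi_*(F_1\star F_2)$.
\end{prop}

\begin{proof}
(a) Over the atlas $R(d)^{\sst}$, the map $\pi$ is the projection with fiber $G(d)/B(d)$. This fiber is an iterated projective bundle, so its structure sheaf has cohomology $\C$, in degree zero. Hence $\R^0\pi_*\pi^*F=F$ and $\R^k\pi_*\pi^*F=0$ for $k>0$. By (F2), the unit $F\to\pi_*\pi^*F$ is an isomorphism.

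(b) The group $B(d+e)$ is the preimage of $B(d)\times B(e)$ under the surjection $G(d,e)\to G(d)\times G(e)$. Thus the left square of \eqref{diagram} is cartesian.

By (F1), we may replace $F_1$ and $F_2$ functorially by injective factorizations $J_1$ and $J_2$. Apply (F3) to the left square. It shows that $r^*(J_1\boxtimes J_2)$ has no higher direct images under $\rho$, and that
\[
q^*\left(\R^0\pi_*J_1\boxtimes\R^0\pi_*J_2\right)\xrightarrow{\sim}\R^0\rho_*\,r^*(J_1\boxtimes J_2).
\]
This map is natural in the sheaves $J_1$ and $J_2$, so it commutes with the differentials. By (F2), it is a natural isomorphism
\[
q^*(\pi_*F_1\boxtimes\pi_*F_2)\cong\rho_*r^*(F_1\boxtimes F_2).
\]
Now apply $p_*$ and use $p\rho=\pi j$.
\end{proof}

\subsection{The monoidal structure.}
We obtain Theorem \ref{main} in the following more precise form.

\begin{thm}\label{final}
The category $\HA$ is monoidal with product $m$ and unit $\one$. The functor $\pi_*:\HB\to\HA$ is monoidal, and it identifies $\HA$ with the Verdier quotient of $\HB$ by the two-sided ideal $\ker\pi_*$.
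\end{thm}

\begin{proof}
By Propositions \ref{borel} and \ref{compare}, Proposition \ref{day} applies to $\Phi=\pi_*$. An exact functor with a fully faithful adjoint is the Verdier quotient by its kernel, and this kernel is an ideal by Proposition \ref{compare}(b).
\end{proof}

Since $m$ is exact in each variable, the $K$-theoretic Hall algebra $K_0(\HA)$ is an associative unital ring, and it is a quotient of $K_0(\HB)$.

\medskip

\textbf{Remark.} The same two propositions give all higher coherences on the dg enhancement of $\HA$, viewed as a stable $\infty$-category. In place of Proposition \ref{day}, use \cite[Proposition 4.1.7.4]{L}: if a class $S$ of morphisms in a monoidal $\infty$-category $\mathcal{C}$ is stable under tensoring with any object on either side, then $\mathcal{C}[S^{-1}]$ and the localization functor are monoidal. The proof of Proposition \ref{borel} makes the dg category of coherent factorizations on the stacks $\Y(d)$ a monoidal dg category. Apply the quoted result first to the morphisms which become invertible in $\HB$, and then to the morphisms of $\HB$ inverted by $\pi_*$. The first class is stable because $\star$ is exact on sheaves, and the second by Proposition \ref{compare}(b). The second localization is $\HA$ by Proposition \ref{compare}(a). Its product is $m$, because the natural maps in the proof of Proposition \ref{compare}(b) are defined at the dg level.

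\end{document}
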